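\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\BF}{\mathbb F}\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CL}{\mathcal L}\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tor}{\mathrm{tor}}\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\lrd}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\pair}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Tiling number elliptic curves and pairs of lattice vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
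Let $n\equiv3\bmod24$ be positive and square-free. Feng, Liu, Pan and Tian gave equivalent conditions for the curves $\pm ny^2=x(x-1)(x+3)$ to have trivial $2$-Selmer group modulo torsion, in terms of analytic Sha, class groups and ternary forms, and found their limit density. We give a simpler proof of this theorem. Its main step is an elementary count of pairs of vectors in a ternary lattice, which replaces the toric period formula and the computation of test vectors. The descent reduces to one exact sequence, and the density to one M\"obius inversion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

One calls $n\geq1$ a \emph{tiling number} when an equilateral triangle has a dissection into congruent triangles whose number is $n$ times a square. For square-free $n>3$, this happens exactly when one of the twists $E^{(n)}$, $E^{(-n)}$ of
$$E:\ y^2=x(x-1)(x+3)$$
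has positive rank \cite{Lac}. The purpose of this paper is to give a simpler proof of the main theorem of Feng, Liu, Pan and Tian on these curves \cite[Theorem A]{FLPT}.

\begin{thmA}
Let $n=3m\equiv3\bmod24$ be positive and square-free, and let $k$ be the number of primes dividing $m$. Let
$$(A,Q)=\big(E^{(n)},\ x^2+3y^2+4z^2\big)\qquad\text{or}\qquad\big(E^{(-n)},\ 6x^2+y^2+2z^2\big),$$
and put
$$r_Q(m)=\#\{(x,y,z)\in\BZ^3: Q(x,y,2z)=m\}-\tfrac12\#\{(x,y,z)\in\BZ^3: Q(x,y,z)=m\}.$$
Then these four conditions are equivalent:
\begin{itemize}
\item[(1)] $\Sel_2(A/\BQ)$ is the image of $A(\BQ)_\tor$;
\item[(2)] $L(A,1)\neq0$ and the analytic Sha of $A$ is an odd integer;
\item[(3)] $\Cl(\BQ(\sqrt{-n}))$ has no element of order $4$;
\item[(4)] $\ord_2 r_Q(m)=k$.
\end{itemize}
The $n$ for which they hold have limit density $\delta=\prod_{i\geq1}(1-2^{-i})$.
\end{thmA}

We prove (1)$\Leftrightarrow$(3) in Proposition \ref{descent} and obtain the density in \S\ref{s:density}. Condition (3) says that $g(n):=\#2\Cl(\BQ(\sqrt{-n}))$ is odd, so the equivalence of (2), (3) and (4) follows from the next statement.

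\begin{thmB}
In the notation of Theorem A,
\begin{itemize}
\item[(i)] $2^{-k}r_Q(m)$ is an integer with the same parity as $g(n)$;
\item[(ii)] $\CL(A)=\big(2^{-k}r_Q(m)\big)^2$.
\end{itemize}
\end{thmB}

The proof in \cite{FLPT} uses two formulas of Waldspurger. The one for forms of weight $3/2$ gives (2)$\Leftrightarrow$(4). The hard step is (2)$\Leftrightarrow$(3). It applies the explicit toric period formula of \cite{CST} to all genus characters, determines quaternionic test vectors and local constants, and carries out an induction on $L$-values in many residue classes at once.

We keep the first formula, which gives (ii), and dispense with the second by proving (i) directly. Statement (i) comes down to the divisibility by $2^k$ of a single representation number. We count pairs of lattice vectors of norms $d$ and $e$, and find a divisor sum whose terms depend on the factorization of $de$ only through a character. Summing over the factorizations produces the power of $2$. No $L$-values or automorphic forms enter this step. We also avoid the Selmer matrices of \cite{FLPT}, as well as the Markov chain and the large deviation estimate behind their density computation. Their further results on other residue classes are not treated here.

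The principle of summing over quadratic characters and inducting on the number of primes is due to Zhao \cite{Zhao} and Tian \cite{Tian}; see also \cite{TYZ}. The count of pairs is an instance of Siegel's mass formula, and the divisor sums are those of Gross--Zagier \cite{GZ} and Gross--Kohnen--Zagier \cite{GKZ}. We prove the version that we need. Formulas like (ii) for these curves go back to Yoshida \cite{Yoshida}, and we derive ours from a genus with two classes, as in \cite{OS}. For congruent numbers with few prime factors, Qin \cite{Qin} compared representation numbers with class numbers.

Recent general results overlap with Theorem A by much deeper methods. Burungale and Tian \cite{BT} bound the valuations of weight $3/2$ coefficients from below, up to a constant, using Kato's Euler system. The $2$-part of the Birch and Swinnerton-Dyer formula announced in \cite{OA} would give (1)$\Leftrightarrow$(2). We use neither of these, and no result proved in \cite{FLPT}.

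\medskip\noindent\textbf{Notations.}
We use the model $E^{(s)}:y^2=x(x-s)(x+3s)$. For an elliptic curve $A/\BQ$ with real period $\Omega(A)$ and Tamagawa numbers $c_p(A)$, put
$$\CL(A)=\frac{L(A,1)\cdot(\#A(\BQ)_\tor)^2}{\Omega(A)\prod_pc_p(A)}.$$
This is the analytic Sha when $L(A,1)\neq0$. Limit density has the meaning given to it in \cite{FLPT}: take the proportion among those $n<X$ in the family with a given number of prime factors, let $X\to\infty$, and then let the number of prime factors tend to infinity. The Hilbert symbol is $(\ ,\ )_p$. We write $\CO=\BZ[\omega]$, with $\omega$ a primitive cube root of unity. The \emph{norm} of a vector $v$ is $v\cdot v$.

\section{Pairs of vectors and $L$-values}

Let $\CN$ be the set of positive square-free integers $\equiv3\bmod8$. For $n\in\CN$, let $h(n)$ be the class number of $\BQ(\sqrt{-n})$, and $k(n)$ the number of primes $p\geq5$ dividing $n$. By genus theory,
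\begin{equation}\label{genus}
h(n)=2^{k(n)}g(n)\quad\text{if }3\mid n,\qquad h(n)=2^{k(n)-1}g(n)\quad\text{if }3\nmid n.
\end{equation}

Let $N\in\{8,16,24,48\}$. We say that a positive definite ternary lattice $L$ has \emph{type $N$} if, for every prime $p$, the norm on $L_p=L\otimes\BZ_p$ can be written as
\begin{equation}\label{type}
ux^2+Nf(y,z),
\end{equation}
where $f$ is a binary quadratic form over $\BZ_p$ of unit discriminant, $u\in\BZ_p^\times$, and $u\equiv3\bmod8$ if $p=2$. Such a lattice has determinant $N^2/4$, which is a square. The examples are
\begin{align*}
\Lambda_8&=\{(x,y,z)\in\BZ^3:x\equiv y\equiv z\bmod2\},&&\text{with norm }x^2+y^2+z^2,\\
\Lambda_N&=\{(x,\alpha)\in\BZ\oplus\CO\}\quad(N=24,48),&&\text{with norm }3x^2+\tfrac N3\alpha\bar\alpha.
\end{align*}
Note that $\Lambda_{24}$ is isometric to the sublattice of index $3$ in $\Lambda_8$ defined by $3\mid x+y+z$. The isometry group $O(\Lambda_N)$ has order $48$ for $N=8$, and order $24$ for $N=24,48$.

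\begin{lem}\label{lattices}
{\rm(i)} If $L_p$ has the shape \eqref{type} and $v\in L_p$ has unit norm, then the splitting $L_p=\BZ_pv\perp M$ also has the shape \eqref{type}.

{\rm(ii)} No lattice has type $16$. For $N=8,24,48$, every lattice of type $N$ is isometric to $\Lambda_N$.
\end{lem}

\begin{proof}
(i) If $p\nmid N$, then \eqref{type} only says that $L_p$ is unimodular. If $p\mid N$, write $v=(x,\mu)$ with $\mu$ in the binary summand, so that $x$ is a unit. Then $M$ consists of the vectors $(-\frac{\mu\cdot\nu}{ux},\nu)$, of norm $Nf(\nu)+\frac{(\mu\cdot\nu)^2}{ux^2}$. As $N/2$ divides $\mu\cdot\nu$, this is $N$ times a form congruent to $f$ modulo $N/4$, and $p\mid N/4$.

(ii) Since $\det L$ is a square, $f$ has discriminant $-u$ up to unit squares, and this determines $f$. Hence $L_p$ is determined by $N$, except for the choice of $u\bmod3$ when $p=3\mid N$. It is isotropic for $p\nmid N$. The lattice $L_2$ is anisotropic exactly when $\ord_2N$ is odd. If $3\mid N$, then $L_3$ is anisotropic exactly when $u\equiv1\bmod3$. By Hilbert reciprocity, a definite ternary space is anisotropic at an odd number of primes. This rules out $N=16$ and fixes $u\bmod3$, so the lattices of type $N$ form one genus.

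Now $\Lambda_8,\Lambda_{24},\Lambda_{48}$ have index $4$ in the lattices $\Gamma$ with norms
$$x^2+y^2+z^2,\qquad 3x^2+2\alpha\bar\alpha,\qquad 3x^2+4\alpha\bar\alpha.$$
In each case $\Lambda_N\otimes\BZ_2$ is the span of the vectors of norm $\equiv3\bmod8$ in $\Gamma\otimes\BZ_2$. Every lattice in the genus of $\Lambda_N$ arises by this rule from a lattice in the genus of $\Gamma$. Finally, the lattices $\Gamma$ are rescaled duals of $\BZ^3$, $\BZ\perp\mathsf A_2$ and $\mathsf A_1\perp\mathsf A_2$. Each of these is alone in its genus, by the classical list of ternary lattices of determinant $1$, $3$ and $6$ \cite[Ch.~15]{CS}.
\end{proof}

\subsection{Counting pairs}

Let $d\neq e$ be elements of $\CN$ with $\gcd(d,e)\mid N$. Let $\epsilon_{d,e}$ be the completely multiplicative function whose value at a prime $p$ is the Kronecker symbol $\lrd{-d}p$ if $p\nmid d$, and $\lrd{-e}p$ if $p\mid d$. Put
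$$\sigma_N(d,e)=\sum_{0<b<\sqrt{de}}\ \ \sum_{a\mid\frac{de-b^2}{4N}}\epsilon_{d,e}(a).$$
The inner sum runs over positive divisors, and is empty if the fraction is not an integer.

\begin{prop}\label{pairs}
We have $\sigma_{16}(d,e)=0$. For $N=8,24,48$,
$$\#\{(v,w)\in\Lambda_N^2:\ v\cdot v=d,\ w\cdot w=e,\ v\equiv w\bmod2\Lambda_N\}=\#O(\Lambda_N)\cdot\sigma_N(d,e).$$
\end{prop}

\begin{proof}
Fix an integer $b$ with $b^2<de$. Form the rational quadratic space
$$V=(\BQ v\oplus\BQ w)\perp\pair{de-b^2},\qquad v\cdot v=d,\quad v\cdot w=b,\quad w\cdot w=e.$$
We claim that the number of lattices $L\subset V$ of type $N$ with $v\in L$ and $w-v\in2L$ is $\sum_{a\mid c}\epsilon_{d,e}(a)$, where $c=(de-b^2)/4N$. A lattice is given by its localizations, so it suffices to show that there are
\begin{equation}\label{local}
\sum_{0\leq i\leq\ord_pc}\epsilon_{d,e}(p^i)
\end{equation}
choices for each $L_p$. Put $K_p=\BQ(\sqrt{-d})\otimes\BQ_p$ and $w'=w-\frac bdv$. The plane $v^\perp\otimes\BQ_p$ has determinant $d$. We may therefore identify it with $K_pw'$, where $\xi w'$ has norm $\xi\bar\xi\cdot4Nc/d$.

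Suppose $p\nmid d$. By Lemma \ref{lattices}(i), we must choose $L_p=\BZ_pv\perp M$, where the norm on $M$ is $N$ times a form of unit discriminant. By the correspondence between binary forms and ideals, this means that $2M=\fa^{-1}w'$ for a fractional ideal $\fa$ of $K_p$ of norm $c\BZ_p$. We have $w-v\in2L_p$ exactly when $\fa$ is integral; for $p=2$, note that integrality forces $b$ to be odd. The number of integral ideals of norm $c\BZ_p$ is \eqref{local}. If $p\mid d$ and $p\nmid e$, exchange $v$ and $w$.

There remains the case $p=3\mid\gcd(d,e)$, in which $3\mid N$. Here \eqref{type} says that $L_3\cong\pair{u,3u',3u''}$ with units $u,u',u''$. The vectors of norm divisible by $3$ form a sublattice $L'\cong\pair{9u,3u',3u''}$, and each of $L_3$, $L'$ is $3$ times the dual of the other. So we count the lattices $L'$ of this shape containing $v$ and $w$. Those containing $v$ are $\BZ_3v\perp\fa^{-1}w'$, with $\fa$ of norm $\frac{de-b^2}9\BZ_3$. There is exactly one such $\fa$, because $K_3$ is ramified. The resulting $L'$ contains $w$ exactly when $3\mid b$. As $\epsilon_{d,e}(3)=0$, this agrees with \eqref{local}, and the claim follows.

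For $N=16$ there are no such lattices, so $\sigma_{16}=0$. Otherwise, consider the isometries $\varphi:V\to\Lambda_N\otimes\BQ$ for which $\varphi^{-1}(\Lambda_N)$ is one of the lattices just counted. By Lemma \ref{lattices}(ii), each lattice comes from $\#O(\Lambda_N)$ of them. Since $\det\Lambda_N$ is a square, each pair in the proposition with inner product $b$ equals $(\varphi v,\varphi w)$ for exactly two of them. Now sum over $b$. Every pair has $b^2<de$, since $de$ is not a square; the values $\pm b$ contribute equally, and $b=0$ contributes nothing.
\end{proof}

We make the left side explicit. Let $n\in\CN$ with $n>3$. By Gauss's theorem on three squares, $\Lambda_8$ has $24h(n)$ vectors of norm $n$. They lie in four classes modulo $2\Lambda_8$, which sign changes of the coordinates permute transitively. So $48\sigma_8(d,e)=4\cdot6h(d)\cdot6h(e)$, that is,
\begin{equation}\label{sigma8}
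\sigma_8(d,e)=3h(d)h(e)\qquad(d,e>3).
\end{equation}

From now on $N=24$ or $48$. Let $T(n)$ be the number of vectors $(x,\alpha)\in\Lambda_N$ of norm $n$, and $t(n)$ the number of those with $\alpha\in2\CO$. Then $T(3)=t(3)=2$, and
\begin{equation}\label{T}
T(n)=6\left(1\pm\lrd{-n}3\right)h(n)\qquad(n\in\CN,\ n>3),
\end{equation}
with the sign $+$ for $N=24$ and $-$ for $N=48$. For $N=24$ this follows from Gauss's theorem: the proportion of sign choices with $3\mid x+y+z$ is $\frac14,0,\frac12$ for $n\equiv0,1,2\bmod3$. For $N=48$, $T(n)$ is also the number of solutions of $3x^2+4\alpha\bar\alpha=n$, and \eqref{T} is the classical analogue of Gauss's theorem for that form; see \cite[\S\S1, 12]{Gross} at level $3$. By \eqref{genus} and \eqref{T},
\begin{equation}\label{Tdiv}
2^{k(n)+1}\mid T(n)\qquad\text{for all }n\in\CN.
\end{equation}

A vector of odd norm has $x$ odd, and $\omega$ permutes the three non-zero classes of $\CO/2\CO$. So Proposition \ref{pairs} reads $24\sigma_N(d,e)=t(d)t(e)+\frac13(T(d)-t(d))(T(e)-t(e))$, or
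\begin{equation}\label{product}
72\,\sigma_N(d,e)=4t(d)t(e)-t(d)T(e)-T(d)t(e)+T(d)T(e).
\end{equation}
In particular $t(n)=12\,\sigma_N(3,n)$ for $n>3$.

\subsection{The induction}

\begin{prop}\label{div}
For every $n\in\CN$, the number $t(n)$ is divisible by $2^{k(n)}$.
\end{prop}

\begin{proof}
We induct on $k=k(n)$. As $12\mid t(n)$ for $n>3$, we may assume $k\geq3$. We must show that $2^{k-2}\mid\sigma_N(3,n)$.

Let $m$ be the prime-to-$3$ part of $n$, and fix a prime $\ell\mid m$. The positive divisors of $3m/\ell$ form a group $G$ of order $2^k$ under multiplication modulo squares. Those $\equiv3\bmod8$ form a coset $D\ni3$ of a subgroup of index at most $4$, so $2^{k-2}\mid\#D$. For $d\in D$, let $e\in\CN$ be the square-free part of $3nd$. If $3\nmid n$, then $de=3n$. If $3\mid n$, then $de=9m$ or $de=m$, according as $3\mid d$ or not. Define
$$S(d)=\sigma_N(d,e)\quad\text{if }3\nmid n,\qquad\quad
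S(d)=\sum_{0<b<\sqrt m}\ \ \sum_{a\mid\frac{m-b^2}{4N/3},\ 3\nmid a}\epsilon_{d,e}(a)\quad\text{if }3\mid n.$$
In both cases the range of summation does not depend on $d$. Moreover,
\begin{equation}\label{S}
S(d)=\begin{cases}\sigma_{N/3}(d,e)-\epsilon_{d,e}(3)\,\sigma_N(d,e),&\text{if }de=m,\\ \sigma_N(d,e),&\text{otherwise.}\end{cases}
\end{equation}
For $de=m$ we have simply removed the terms with $3\mid a$ from $\sigma_{N/3}$. For $de=9m$, only the terms with $3\mid b$ and $3\nmid a$ contribute to $\sigma_N$, and we replace $b$ by $3b$.

Let $p$ be a prime, with $p\neq3$ if $3\mid n$. Since $de$ is $3n$ times a square and $(-d,d)_p=1$,
$$\epsilon_{d,e}(p)=(-d,p)_p\quad\text{if }p\nmid3n,\qquad\quad\epsilon_{d,e}(p)=(-d,-3n)_p\quad\text{if }p\mid3n.$$
Thus, for each $a$ occurring in $S(d)$, the function $d\mapsto\epsilon_{d,e}(a)$ is a constant sign times a character of $G$. Its sum over $D$ is $0$ or $\pm\#D$. Hence
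\begin{equation}\label{sum}
\sum_{d\in D}S(d)\equiv0\bmod2^{k-2}.
\end{equation}

Let $d\in D$ with $d\neq3$. Then $k(d)+k(e)=k$, and both terms are positive, since $d>3$ and $\ell\mid e$. By the induction hypothesis and \eqref{Tdiv}, each term on the right of \eqref{product} is divisible by $2^{k+1}$. So $2^{k-2}\mid\sigma_N(d,e)$. When $de=m$, the number $\sigma_{N/3}(d,e)$ is $0$ or $3h(d)h(e)$, and is divisible by $2^{k-2}$ by \eqref{genus}. Therefore \eqref{S} gives $2^{k-2}\mid S(d)$. By \eqref{sum}, the remaining term $S(3)=\sigma_N(3,n)$ is divisible by $2^{k-2}$ as well.
\end{proof}

For odd $n$, put
\begin{equation}\label{C}
C(n)=\frac12\sum_{(x,\alpha)\in\Lambda_N\text{ of norm }n}(-1)^{\Tr\,\alpha}=\frac23t(n)-\frac16T(n).
\end{equation}
The second equality holds because the trace is odd on two of the three non-zero classes of $\CO/2\CO$. We take $N=48$ when $A=E^{(n)}$, and $N=24$ when $A=E^{(-n)}$.

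\begin{proof}[Proof of Theorem B(i)]
Let $m\equiv1\bmod8$. A vector $(x,\alpha)$ of norm $3m$ has $\alpha=\sqrt{-3}\cdot\frac{z+y\sqrt{-3}}2$ with $y\equiv z\bmod2$, and then $\Tr\,\alpha\equiv z\bmod2$. The norm equation becomes
$$x^2+3(2y)^2+4z^2=m\quad(N=48),\qquad\quad 6y^2+x^2+2z^2=m\quad(N=24).$$
Reduction modulo $8$ shows that every solution of $Q=m$ arises in this way. Since $r_Q(m)=\frac12\sum_{Q=m}(-1)^z$, we obtain
\begin{equation}\label{rQ}
r_Q(m)=C(3m)\qquad\text{for all }m\equiv1\bmod8.
\end{equation}
Now let $n=3m$ be square-free. If $n=3$, then $r_Q(1)=g(3)=1$. Otherwise \eqref{C}, \eqref{T} and \eqref{genus} give
$$3r_Q(m)=2t(n)-3\cdot2^kg(n),$$
and $2^{k+1}\mid2t(n)$ by Proposition \ref{div}.
\end{proof}

\subsection{From ternary forms to $L$-values}

We quote the following case of the theorems of Shimura and Waldspurger \cite[Corollaire 2, p.~483]{Wald}; both are restated in \cite[\S\S2, 5]{Pur}.

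\begin{thm}\label{Wald}
Let $F=\sum C(n)q^n\neq0$ be a cusp form of weight $3/2$, level $192$ and trivial character, orthogonal to the unary theta series. Suppose $T_{p^2}F=\lambda_pF$ for all primes $p\geq5$. Then the $\lambda_p$ are the eigenvalues of a newform $\phi$ of weight $2$, trivial character and level dividing $96$. If $n,n_0$ are positive and square-free, and $n/n_0$ is a square in $\BQ_2$ and in $\BQ_3$, then
$$C(n_0)^2\sqrt n\,L(\phi\otimes\chi_{-n},1)=C(n)^2\sqrt{n_0}\,L(\phi\otimes\chi_{-n_0},1).$$
\end{thm}

\begin{proof}[Proof of Theorem B(ii)]
The sublattices $\BZ v+2\Lambda_N$, with $v\in\Lambda_N$ of odd norm, are the four lattices
$$L^\rho=\{(x,\alpha):\alpha\equiv\rho x\bmod2\CO\},\qquad\rho\in\CO/2\CO.$$
They lie in one genus, by Lemma \ref{lattices}(i). Every lattice in this genus is $\BZ v+2L$ for some $L$ of type $N$ and some $v\in L$ of odd norm. By Lemma \ref{lattices}(ii) and the action of $\omega$, it is isometric to $L^0$ or $L^1$. The theta series of these lattices have level $4N$ and trivial character, and by \eqref{C},
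$$F:=\tfrac12(\theta_{L^0}-\theta_{L^1})=\sum_{n\text{ odd}}C(n)q^n=q^3+\cdots.$$
By theorems of Siegel and Eichler, the theta series of a genus differ by cusp forms, and span a space stable under the $T_{p^2}$ with $p$ prime to the level; see \cite{SP}. The cusp forms in our span are the multiples of $F$. So $F$ is an eigenform, and the coefficient of $q^3$ gives
$$\lambda_p=C(3p^2)+\lrd{-3}p=r_Q(p^2)+\lrd{-3}p.$$
Listing the solutions of $Q=25$ and $Q=121$, we find
$$\begin{array}{c|cc|cc}
N&r_Q(25)&r_Q(121)&\lambda_5&\lambda_{11}\\ \hline
24&-1&5&-2&4\\
48&-1&-3&-2&-4
\end{array}$$
On unary theta series the eigenvalues of $T_{25}$ have absolute value $6$, so $F$ is orthogonal to them.

There are five newforms of weight $2$ on $\Gamma_0(M)$ with $M\mid96$ \cite{Cr}. The two of level $96$ have $a_5=2$, and the one of level $32$ has $a_{11}=0$. The other two belong to $E$ and $E^{(-1)}$, and have $a_{11}=4$ and $-4$. So $\phi$ belongs to $E$ if $N=24$, and to $E^{(-1)}$ if $N=48$. In both cases $L(\phi\otimes\chi_{-n},1)=L(A,1)$.

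Take $n_0=3$ or $51$, according as $m\equiv1$ or $2\bmod3$, and let $A_0$ be the corresponding twist with the same sign as $A$. We have $C(3)=1$ and $C(51)=r_Q(17)=-2$, so $C(n_0)^2=4^{k(n_0)}$. Theorem \ref{Wald} and Lemma \ref{invariants} now give
\[\CL(A)=4^{k(n_0)-k}\,\frac{\sqrt n\,L(A,1)}{\sqrt{n_0}\,L(A_0,1)}=4^{-k}C(n)^2=4^{-k}r_Q(m)^2.\qedhere\]
\end{proof}

\section{$2$-Selmer groups and density}

In this section $n=3m\equiv3\bmod24$ is positive and square-free, and $r_4$ is the $4$-rank of $\Cl(\BQ(\sqrt{-n}))$. Consider two groups of divisors of $n$, under multiplication modulo squares:
\begin{align*}
R(n)&=\{b\mid n:\ b>0,\text{ and }b\in\{1,n\}\cdot\BQ_p^{\times2}\text{ for all }p\mid n\},\\
R(-n)&=\{b\mid n:\ b\equiv1\bmod4,\text{ and }b\in\{1,-n\}\cdot\BQ_p^{\times2}\text{ for all }p\mid n\},
\end{align*}
where in the second line $b$ may have either sign. The first group consists of the divisors of $n$ that are norms from $\BQ(\sqrt{-n})$. The second lists the ordered factorizations of $-n$ into two discriminants, each a square modulo the primes dividing the other. These are the two classical descriptions of the $4$-rank, by genus theory and by R\'edei--Reichardt \cite{RR}:
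\begin{equation}\label{Redei}
\#R(n)=\#R(-n)=2^{r_4+1}.
\end{equation}

\subsection{$2$-descent}

\begin{prop}\label{descent}
For $s=\pm n$ there is an exact sequence
$$0\to R(s)\to\Sel_2(E^{(s)}/\BQ)\to R(-s).$$
The Selmer group modulo torsion has dimension between $r_4$ and $2r_4$. In particular, {\rm(1)} and {\rm(3)} of Theorem A are equivalent.
\end{prop}

\begin{proof}
We use the descent map $(x,y)\mapsto(b_1,b_2)=(x,x-s)$ to pairs of square classes \cite[X.1.4]{Sil}. It sends $(s,0)$ to $(s,1)$, and $(0,0)$ to $(-3,-s)$. The local image has order $4$ at odd primes and order $8$ at $2$. We determine it at each place.
\begin{itemize}
\item At $p\nmid2n$, it consists of the pairs of units.
\item At $p\mid n$, it is generated by $(s,1)$ and $(-3,-s)$, since these are independent.
\item At $2$, there is a point with $x=1/4$, because $(1-4s)(1+12s)\equiv1\bmod8$. Its image is $(1,5)$. The local image is therefore generated by $(s,1)$, $(-3,-s)$ and $(1,5)$. It consists of the pairs of units with $b_2\equiv1\bmod4$ if $s=n$, and with $b_1\equiv1\bmod4$ if $s=-n$.
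\item At $\infty$, the condition is $b_1b_2>0$ if $s=n$, and $b_2>0$ if $s=-n$.
\end{itemize}
Hence every Selmer class has $b_2\in R(-s)$, and $(b_1,1)$ is a Selmer class exactly when $b_1\in R(s)$. This is the exact sequence. The image of its last map contains $-s\neq1$, so \eqref{Redei} gives
$$2^{r_4+2}\leq\#\Sel_2(E^{(s)}/\BQ)\leq2^{2r_4+2}.$$
The image of the torsion subgroup has order $4$.
\end{proof}

\subsection{Limit density}\label{s:density}

The next lemma computes a probability from moments, in the spirit of \cite{FK}.

\begin{lem}\label{random}
Let $J$ be an alternating $k\times k$ matrix over $\BF_2$, and let $B$ be uniformly distributed among the matrices with $B+B^{\mathrm T}=J$. The probability that $B$ is invertible tends to $\delta$ as the rank of $J$ tends to infinity, uniformly in $k$.
\end{lem}

\begin{proof}
We have $B=B_0+S$, with $B_0$ fixed and $S$ a uniform symmetric matrix. Let $U\subset\BF_2^k$ be a subspace of dimension $j$. The restrictions of symmetric forms to $\BF_2^k\times U$ are exactly the bilinear forms that are symmetric on $U\times U$, and these make up a space of dimension $jk-\binom j2$. So $U\subset\ker B$ has probability $2^{\binom j2-jk}$ if $J$ vanishes on $U\times U$, and probability $0$ otherwise.

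Let $\pi_j$ be the probability that $j$ random vectors are independent and pairwise orthogonal for $J$. The number of $U$ on which $J$ vanishes is $2^{jk}\pi_j/\#\mathrm{GL}_j(\BF_2)$, where $\#\mathrm{GL}_j(\BF_2)=2^{\binom j2}\prod_{i=1}^j(2^i-1)$. By M\"obius inversion for subspaces, $\sum_{U\subset\ker B}(-1)^{\dim U}2^{\binom{\dim U}2}$ is $1$ if $B$ is invertible and $0$ if not. Taking expectations, the required probability is
$$\sum_{j\geq0}\frac{(-1)^j\,2^{\binom j2}\pi_j}{\prod_{i=1}^j(2^i-1)}.$$
As the rank grows, $j$ random vectors are independent modulo the radical of $J$ with probability tending to $1$. A random vector is orthogonal to $i$ such vectors with probability $2^{-i}$. Hence $\pi_j\to2^{-\binom j2}$. The $j$th term has absolute value at most $2^{-j}/\delta$, so dominated convergence and Euler's identity give the limit
\[\sum_{j\geq0}\frac{(-1)^j}{\prod_{i=1}^j(2^i-1)}=\prod_{i\geq1}(1-2^{-i}).\qedhere\]
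\end{proof}

We also need the standard equidistribution of Legendre symbols, which goes back to Gerth \cite{Gerth}. Fix $k$, and let $(\ell_1,\dots,\ell_k)$ run over the tuples of distinct primes $\geq5$ with product less than $X$. As $X\to\infty$, the symbols
\begin{equation}\label{symbols}
\lrd{-1}{\ell_i},\quad\lrd2{\ell_i},\quad\lrd3{\ell_i}\quad(1\leq i\leq k),\qquad\lrd{\ell_j}{\ell_i}\quad(1\leq i<j\leq k)
\end{equation}
become independent and uniform. To recall why, we check that each non-empty product of them has mean $o(1)$. If no $\lrd{\ell_j}{\ell_i}$ occurs, this follows from the prime number theorem modulo $24$. Otherwise, discard the proportion $o(1)$ of tuples that contain a prime below $Y=(\log X)^{200}$. Fix all primes except $\ell_i,\ell_j$, and call their product $P$. The bilinear estimate for Jacobi symbols \cite[Lemma 4]{HB} bounds the sum over $\ell_i,\ell_j$ by $O(XP^{-1}Y^{-1/32}\log^2X)$. The total is $O(X/\log^3X)$, which is negligible.

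\begin{proof}[Proof of the density in Theorem A]
Write $m=\ell_1\cdots\ell_k$, and define a matrix $B$ over $\BF_2$ by
$$(-1)^{B_{ij}}=(\ell_j,-n)_{\ell_i}=\begin{cases}\lrd{\ell_j}{\ell_i},&i\neq j,\\[4pt] \lrd{3m/\ell_i}{\ell_i},&i=j.\end{cases}$$
Its kernel is the subgroup of elements of $R(n)$ prime to $3$, since the condition at $3$ follows from the product formula. This subgroup has index $2$, as $n\in R(n)$. By \eqref{Redei}, condition (3) holds exactly when $B$ is invertible.

Let $z_i\in\BF_2$ be $1$ when $\ell_i\equiv3\bmod4$, and $0$ otherwise. By quadratic reciprocity,
$$B+B^{\mathrm T}=J:=zz^{\mathrm T}+\mathrm{diag}(z).$$
The condition $m\equiv1\bmod8$ constrains only the first two families in \eqref{symbols}. So, as $X\to\infty$, the vector $z$ becomes uniform among vectors of even weight. Given $z$, the entries of $B$ on and above the diagonal become independent and uniform, the diagonal ones because of the symbols $\lrd3{\ell_i}$. The rank of $J$ is at least the weight of $z$ minus $1$, which tends to infinity in probability as $k\to\infty$. Lemma \ref{random} gives the limit density $\delta$.
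\end{proof}

\appendix
\section{Invariants of the twists}

\begin{lem}\label{invariants}
Let $n\equiv3\bmod24$ be positive and square-free, and choose $n_0\in\{3,51\}$ with $n\equiv n_0\bmod72$. Let $A=E^{(\pm n)}$ and $A_0=E^{(\pm n_0)}$, with the same sign. Then $L(A_0,1)\neq0$, and
$$\CL(A)=4^{k(n_0)-k(n)}\,\frac{\sqrt n\,L(A,1)}{\sqrt{n_0}\,L(A_0,1)}.$$
\end{lem}

\begin{proof}
The curves $E^{(-3)}$, $E^{(3)}$, $E^{(-51)}$, $E^{(51)}$ have conductors $72$, $144$, $20808$, $41616$. Each has analytic rank $0$ and analytic Sha $1$, by Cremona's tables \cite{Cr}. So $\CL(A_0)=1$, and it remains to compare the other factors in the definition of $\CL$.

Our model of $A$ has discriminant $2^83^2n^6$, so it is minimal. Rescaling $x$ then gives $\sqrt n\,\Omega(A)=\sqrt{n_0}\,\Omega(A_0)$. The curves $A$ and $A_0$ are isomorphic over $\BQ_2$ and $\BQ_3$, so they have the same $c_2$ and $c_3$. At a prime $p\geq5$ dividing $n$, the reduction has type $\mathrm I_0^*$ and the $2$-torsion is rational, so $c_p(A)=4$.

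Finally, $\#A(\BQ)_\tor=4$, and likewise for $A_0$. Indeed, additive reduction at $3$ bounds the order of the prime-to-$3$ torsion by $4$. A point of order $3$ would give $E$ a rational $3$-isogeny. This is impossible, since the characteristic polynomial of Frobenius of $E$ at $7$ is $X^2+7$, which is irreducible modulo $3$.
\end{proof}

\end{document}
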